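\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Singular varieties whose blow-up at a smooth point is Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Over an algebraically closed field of any characteristic, we list the normal projective varieties of dimension at least three, with Cartier canonical divisor, that become Fano when a smooth point is blown up. For arbitrary normal varieties with this property we prove a sharp bound on the anticanonical volume.

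\section*{Introduction}

Blowing up a point rarely produces a Fano variety. Bonavero, Campana and Wi\'sniewski \cite{BCW} showed that among complex manifolds of dimension $n\ge3$ this happens only for $\PP^n$, the quadric, and the blow-ups of $\PP^n$ along a smooth hypersurface of degree at most $n$ in a hyperplane. In this Note the ground field $k$ is algebraically closed of any characteristic $p\ge 0$, and a \emph{Fano variety} is a normal projective variety whose anticanonical divisor is $\QQ$-Cartier and ample. Our main result is the following.

\begin{theo}\label{main}
Let $X$ be a normal projective variety of dimension $n\ge3$ with $K_X$ Cartier, and let $\tilde X$ be its blow-up at a smooth point $a$. Then $\tilde X$ is Fano if and only if $(X,a)$ is isomorphic to one of the following pairs:
\begin{enumerate}
\item[(i)] $X=\PP^n$, and $a$ is any point;
\item[(ii)] $X\subset\PP(1^{n+1},d)$ is given by $x_0y=f(x_1,\dots,x_n)$, where $d=\deg y$ divides $n$ and $f\ne0$ has degree $d+1$, and $a=[1:0:\dots:0]$;
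\item[(iii)] $X$ is the blow-up of $\PP^n$ along an arbitrary hypersurface of degree $d$ in a hyperplane $H$, where $1\le d\le n$, and $a$ does not lie over $H$;
\item[(iv)] $n$ is even, $X\subset\PP(1^n,2,2)$ is a quartic
$$x_0^2y=z^2+x_0zf_1+zf_2+x_0f_3+f_4,$$
where $\deg y=\deg z=2$ and $f_i\in k[x_1,\dots,x_{n-1},y]$ has degree $i$, and $a=[1:0:\dots:0]$;
\item[(v)] $n$ is even, $X=Q/\Gamma$ is the quotient of a quadric $Q\subset\PP^{n+1}$ by a linear action of a group scheme of order two which is free on $Q$ in codimension one, and $a$ is the image of a free orbit whose linear span is not contained in $Q$.
\end{enumerate}
\end{theo}

We do not assume that $X$ is log canonical or Cohen--Macaulay. All the cases occur. For (v), one can let $\mu_2$ act with weights $0$ and $1$ on a smooth quadric $q_1(x)+q_2(y)=0$, with an even number of variables in each group.

Earlier work in this direction is phrased in terms of the constant $\eps(X,a)=\limsup s_m/m$, where $s_m$ is the largest order of jets at $a$ generated by $H^0(X,-mK_X)$. For a Fano variety this is the Seshadri constant of $-K_X$, and $\tilde X$ is Fano exactly when $X$ is Fano and $\eps(X,a)>n-1$. Fano varieties with $\eps(X,a)\ge n$ were classified over $\mathbb C$ by Liu and Zhuang \cite{LZ,Zh1}. Zhuang \cite{Zh2} extended this to positive characteristic, except when $p=2$ and $(-K_X)^n=n^n$. For $p\neq2$ the varieties above appear in their lists. The new content of Theorem~\ref{main} is that the whole interval $n-1<\eps<n$ is empty when $K_X$ is Cartier, together with the remaining case in characteristic two. For smooth threefolds one can also consult Tanaka's classification \cite{Tan}.

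Neither hypothesis of Theorem~\ref{main} can be dropped. A cubic surface has $\eps=3/2$ at a general point, and $\PP(1,1,1,2,\dots,2)$, which is terminal of index two, has $\eps=n-1/2$. Without the Cartier hypothesis even the volume is unbounded: $\PP(1,1,d,\dots,d)$ has $\eps=n-1+2/d$ and volume $d\eps^n$, see \cite{LZ,Zh1}. We have no classification in this generality, but we prove that these examples are extremal.

\begin{theo}\label{volume}
Let $X$ be any normal projective variety of dimension $n\ge2$, and let $a$ be a smooth point with $\eps=\eps(X,a)>n-1$. Then
$$\vol(-K_X)\le\frac{2\,\eps^n}{\eps-n+1}.$$
Equality holds for $\PP(1,1,d,\dots,d)$ at a general point, for every $d\ge1$.
\end{theo}

For $\eps>n-1+\delta$, Zhuang obtained a bound $O(n^{2n}/\delta^n)$ over $\mathbb C$ \cite{Zh1}, and a bound for threefolds when $p>5$ \cite{Zh2}. Theorem~\ref{volume} gives the true order $n^n/\delta$, in every dimension and characteristic.

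Theorem~\ref{main} also has the following consequence for manifolds.

\begin{cor}
The classification of \cite{BCW} holds in every characteristic.
\end{cor}

\begin{proof}
We look for the smooth varieties in the list. In (ii) we need $d=1$, and in (iii) the centre must be smooth. In (iv) the reflexive sheaf $\cO_X(1)$ is not invertible at the points where all the $x_i$ vanish. In (v), $\Gamma$ fixes a line of $\PP^{n+1}$ pointwise, hence fixes a point of $Q$. If $X$ were smooth, $Q\to X$ would be flat, and the locus where it is not a torsor would be the zero set of a determinant. It would then have codimension one.
\end{proof}

\section{Preliminaries}

We use two standard results which hold in every characteristic. The first is Fujita's vanishing theorem \cite[1.4.35]{Laz}: for $\cF$ coherent and $A$ ample there is $c$ such that $H^i(\cF(cA+N))=0$ for all $i>0$ and all nef Cartier divisors $N$. The second is the Nakai criterion for real divisors, due to Campana and Peternell (see \cite{Bir}).

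If $V\subset X$ is a subvariety of dimension $d>0$ with strict transform $\tilde V$, then $(-K_X)^d\cdot V=(-K_{\tilde X})^d\cdot\tilde V+(n-1)^d\mult_aV$. Thus $X$ is Fano if $\tilde X$ is. When $X$ is Fano, $\eps(X,a)$ is the infimum of $-K_X\cdot C/\mult_aC$ over the curves through $a$ \cite[\S5.1]{Laz}. The easy half of Theorem~\ref{main} therefore follows from the next lemma.

\begin{lemm}\label{direct}
In cases {\rm(i)--(v)}, $X$ is Fano and $\eps(X,a)\ge n$. The blow-up in {\rm(iii)} is not Fano if $d>n$.
\end{lemm}

\begin{proof}
Case (i) is clear. In (ii) and (iv) we have $-K_X=\cO_X(n)$. Each of the coordinates $y$ and $x_i$, $i\ge1$, vanishes at $a$ to an order at least equal to its degree, and $a$ is their only common zero on $X$. Hence $\cO_X(1)\cdot C\ge\mult_aC$ for every curve $C$.

In (iii), let $F$ be the exceptional divisor and $H'$ the strict transform of $H$. Then $-K_X=(n+1)H-F=nH+H'$ has degree $n+1-d$ on a line of $H'$. It is ample for $d\le n$, because $dH-F$ is globally generated and relatively ample. The bound on $\eps$ follows from $a\notin H'$.

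In (v), $-K_X$ pulls back to $\cO_Q(n)$. The scheme-theoretic preimage of $a$ is the intersection of $Q$ with a line, so it is cut out by linear forms. This gives $\eps\ge n$.
\end{proof}

\section{Preparatory results}

The contraction theorem is not available in our generality. We build the contractions we need from the following substitute for Kawamata--Viehweg vanishing.

\begin{lemm}\label{vanishing}
Let $A$ be a nef and big $\QQ$-Cartier Weil divisor on a normal projective variety $Y$. There are a coherent sheaf $\cF$ and a map $\cF\to\cO_Y(K_Y+A)$, surjective on $Y_{\rm reg}$, such that $H^1(Y,\cF(N))=0$ for every nef Cartier divisor $N$.
\end{lemm}

\begin{proof}
If $p=0$, take a log resolution $\mu:Y'\to Y$ which is an isomorphism over $Y_{\rm reg}$. Then $\cF=\mu_*\cO(K_{Y'}+\lceil\mu^*A\rceil)$ works by Kawamata--Viehweg vanishing.

If $p>0$, write $rA\sim A'+B$ with $A'$ ample, $B$ effective and both Cartier. Choose $c$ as in Fujita's theorem for $A'$ and the sheaves $\cO(K_Y+iA)$, $0\le i<r$. For $q=p^\ell\ge cr$, the Frobenius direct image $\cF=F^\ell_*\cO(K_Y+qA-cB)$ has the required vanishing. Its trace map to $\cO(K_Y+A)$ is surjective on $Y_{\rm reg}$ once $q$ exceeds the multiplicities of $cB$ there.
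\end{proof}

\begin{prop}\label{contraction}
Let $Y$ be a normal projective variety of dimension $n\geq 2$ with $L=-K_Y$ Cartier, and let $E$ be a prime divisor of $Y$ contained in $Y_{\rm reg}$. Let $\lambda>0$ be real and put $D=L-\lambda E$. Assume that $D|_E$ is ample, that $D+\delta E$ is ample for small $\delta>0$, and that $D$ is not ample.

Then there is a morphism $g:Y\to Z$ onto a normal projective variety, with $g_*\cO_Y=\cO_Z$ and fibres of dimension at most one, which contracts only $D$-trivial curves. It is of one of two types.
\begin{enumerate}
\item[a)] $D$ is the pull-back of an ample $\QQ$-divisor, and $g$ is the blow-up of a nonempty local complete intersection $W\subset Z_{\rm reg}$ of codimension two. Every nontrivial fibre $C$ has $L\cdot C=1$ and $E\cdot C=1/\lambda$.
\item[b)] $D^n=0$, the generic fibre of $g$ is a regular conic, and $E\to Z$ is finite of degree $2/\lambda$.
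\end{enumerate}
Moreover $R^1g_*\cO_Y(P)=0$ for every $\QQ$-Cartier Weil divisor $P$ such that $P+L$ is $g$-ample.
\end{prop}

\begin{proof}
The nef divisor $D$ is ample on $E$ and on every closed subset disjoint from $E$, in particular on $Y_{\rm sing}$. So for a subvariety $V$ of dimension $d\ge1$,
\begin{equation}\label{meet}
D^d\cdot V=0\quad\Longrightarrow\quad D^{d-1}\cdot E\cdot V>0.
\end{equation}
In particular $D$ is not numerically trivial on any surface.

\smallskip
$\bullet$ \emph{Vanishing.} Choose Cartier divisors $N_m=u_mD+\delta_mE$ in $\ZZ L+\ZZ E$ with $u_m\to\infty$ and $0\le\delta_m\to0$. If $\lambda$ is rational, take $N_m=mD_0$ for a fixed multiple $D_0$ of $D$. Below, $m$ is large. Then $N_m$ is nef, and by Fujita's theorem a given coherent sheaf supported on $E$ or on $Y_{\rm sing}$ has no higher cohomology after twisting by $N_m$.

Let $\cF$ be coherent. Fujita's theorem, applied to an ample divisor in $\ZZ L+\ZZ E$, gives a fixed $j\ge0$ such that $\cF(N_m+jE)$ has no higher cohomology. The kernel and cokernel of $\cF\to\cF(jE)$ are supported on $E$, so
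\begin{equation}\label{h2}
H^i(Y,\cF(N_m))=0\qquad(i\ge2,\ m\gg0).
\end{equation}
Thus the vanishing of $H^1(\cF(N_m))$ for $m\gg0$ passes to quotients of $\cF$. Lemma~\ref{vanishing} now shows that, for every closed subscheme $V$ and every nef and big Cartier divisor $A$,
\begin{equation}\label{h1}
H^i(V,K_Y+A+N_m)=0\qquad(i\ge1,\ m\gg0).
\end{equation}

\smallskip
$\bullet$ \emph{$\lambda$ is rational.} The Nakai criterion gives a subvariety $V$ of dimension $d\geq1$ with $D^d\cdot V=0$. Put $\kappa=D^{d-1}\cdot E\cdot V>0$. There is a constant $\alpha$ such that, for every $P=uD+sE$ in $\ZZ L+\ZZ E$,
$$(d-1)!\,\chi(V,P+N_m)=(\alpha+\kappa s+o(1))\,u_m^{d-1}.$$
Suppose that $-\lambda<s<0$ and that $u$ is large. Then $P+L$ is ample, so the higher cohomology vanishes by \eqref{h1}. There are no sections either, since $(P+N_m)\cdot D^{d-1}\cdot V<0$. Hence $\alpha+\kappa s=0$. If $\lambda$ were irrational, this would hold for infinitely many $s$, which is absurd.

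So $N_m=mD_0$. Taking $A=L+m_0D_0$ with $m_0$ large in \eqref{h1}, we get $H^i(V,mD_0)=0$ for every closed subscheme $V$, $i\ge1$ and $m\gg0$.

\smallskip
$\bullet$ \emph{Construction of $g$ when $D^n>0$.} Let $\mathfrak b$ be the sum of the base ideals of all the systems $|mD_0|$, $m\ge1$, and let $V$ be its zero scheme. As $\mathfrak b$ is a quotient of a finite sum of sheaves $\cO(-m_iD_0)$, we have $H^1(\mathfrak b(mD_0))=0$ for $m\gg0$. The restriction $H^0(Y,mD_0)\to H^0(V,mD_0)$ is then both surjective and zero. So the polynomial $\chi(V,mD_0)$ vanishes identically.

Suppose $V\neq\emptyset$. Then $d=\dim V\ge1$ and $D^d\cdot[V]=0$. The polynomial $\chi(V,K_Y+mD_0)$ therefore has leading coefficient $-L\cdot D_0^{d-1}\cdot[V]/(d-1)!$, which is negative by \eqref{meet}. This contradicts \eqref{h1} for $A=D_0$. Hence $D$ is semiample, and it defines a birational morphism $g$.

\smallskip
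$\bullet$ \emph{Construction of $g$ when $D^n=0$.} For $m\gg0$, Riemann--Roch gives
\begin{equation}\label{rr}
h^0(mD_0)=\chi(mD_0)=\frac{L\cdot D_0^{n-1}}{2}\,\frac{m^{n-1}}{(n-1)!}+O(m^{n-2}).
\end{equation}
By \eqref{meet}, some $|mD_0|$ defines a rational map with image of dimension $n-1$. Its moving part $M$ on the normalized graph satisfies $0\le D\cdot M^{n-1}\le D\cdot(mD_0)^{n-1}=0$. The general fibres of the Stein factorization thus give connected $D$-trivial $1$-cycles on $Y$. Let $T$ be the closure of this family in the Chow variety. All its members are connected and $D$-trivial.

Only finitely many members pass through a given point $y$. Otherwise we could find a moving component which sweeps out a surface and always contains $y$ or meets a fixed $D$-trivial curve. On a smooth model of this one-parameter family, $D$ would be trivial on the fibres and on a horizontal curve. By the Hodge index theorem it would be numerically trivial, contradicting \eqref{meet}.

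So the graph of $Y\dashrightarrow T$ is finite over the normal variety $Y$, and this map is a morphism. Let $g$ be its Stein factorization.

\smallskip
$\bullet$ \emph{Relative vanishing.} In both cases the fibres have dimension at most one, so $R^1g_*$ is right exact. The divisors $L$ and $E$ are $g$-ample, and $g$ is finite on $E$ and on $Y_{\rm sing}$. Apply Lemma~\ref{vanishing} to $A=P+L+g^*H$ with $H$ sufficiently ample. The Leray spectral sequence gives $R^1g_*\cF=0$, hence $R^1g_*\cO_Y(P)=0$. If $g$ is birational, the same argument applies to $P=K_Y$. If $D^n=0$, the generic fibre is a regular curve of arithmetic genus zero, on which $L$ has degree two. This proves b).

\smallskip
$\bullet$ \emph{Structure of $g$ when it is birational.} We work near a point $z\in Z$ whose scheme-theoretic fibre $C$ is a curve. Its ideal is generated by functions on $Z$, so it has vanishing $R^1g_*$. Hence $h^0(\cO_C)=1$ and $h^1(\cO_C)=0$. Since also $h^1(K_Y|_C)=0$, we get
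$$0\le\chi(K_Y|_C)=1-L\cdot[C].$$
So $C$ is irreducible and generically reduced, with $L\cdot C=1$, and then $C\simeq\PP^1$. In the same way $g_*\cO(L)\to H^0(C,\cO(1))$ is surjective.

Choose sections $s_1,s_2$ of $L$ whose zeros on $C$ are distinct points of $Y_{\rm reg}$. After shrinking $Z$, their divisors $B_1,B_2$ are smooth, irreducible and finite over $Z$. As $R^1g_*\omega_Y=0$, we have exact sequences
$$0\to g_*\omega_Y\xrightarrow{\,s_i\,}\cO_Z\to g_*\cO_{B_i}\to0.$$
Thus $g$ embeds $B_i$ as a smooth anticanonical divisor of $Z$. By Lemma~\ref{regular} below, $Z$ is smooth at $z$.

Therefore $g_*\omega_Y$ has a local generator $\phi$. The functions $a_i=\phi s_i$ define distinct prime divisors, so they form a regular sequence. The map $Y\to Z\times\PP^1$ given by $(s_1:s_2)=(a_1:a_2)$ is a closed immersion on $C$, hence over a neighbourhood of $z$. Its image is the blow-up of $(a_1,a_2)$. This ideal is the image of $g_*\omega_Y\otimes g_*\cO(L)\to\cO_Z$, so the local descriptions glue. This proves a).
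\end{proof}

\begin{lemm}\label{regular}
Let $B$ be a smooth prime divisor on a normal variety $Z$, with $K_Z+B$ Cartier. Then $Z$ is smooth along $B$.
\end{lemm}

\begin{proof}
Let $R$ be the local ring of $Z$ at a point of $B$, closed or not, and let $I\simeq\omega_R$ be the ideal of $B$. Suppose first that $R$ is Cohen--Macaulay. Lift a regular system of parameters of $R/I$ to a regular sequence $x$ in $R$. The one-dimensional ring $R'=R/(x)$ has maximal ideal $\mathfrak m=I/xI\simeq\omega_{R'}$. So $\operatorname{End}(\mathfrak m)=R'$, which forces $R'$ to be a discrete valuation ring. Hence $R$ is regular.

In particular $Z$ is regular at its points of codimension two lying on $B$, so the different on $B$ is zero. By inversion of adjunction, the pair $(Z,B)$ is purely log terminal near $B$ if $p=0$ \cite[5.50]{KM}, and purely $F$-regular near $B$ if $p>0$ \cite{Das}. In both cases $Z$ is Cohen--Macaulay near $B$, and the first paragraph applies.
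\end{proof}

From now until the end of Section~3, $(X,a)$ satisfies the hypotheses of Theorem~\ref{main} and $Y=\tilde X$ is Fano. Let $E\simeq\PP^{n-1}$ be the exceptional divisor, so that $E|_E=\cO(-1)$ and $L|_E=\cO(n-1)$. Proposition~\ref{contraction} applies with $\lambda=\eps(X,a)-n+1$.

Suppose that $g$ is of type a). Following the plan of \cite{BCW}, we perform a second contraction. Put $e=1/\lambda$, $L'=-K_Z$ and $E'=g(E)$. Let $G\to W$ be the exceptional $\PP^1$-bundle, and let $\gamma\ge1$ be the degree of the hypersurface $\sigma=G\cap E$ of $E$. Then $L'$ is Cartier, $E'\subset Z_{\rm reg}$, $g^*L'=L+G$ and $g^*E'=E+eG$. Hence
\begin{equation}\label{degrees}
g^*L'|_E=\cO(n-1+\gamma),\qquad g^*E'|_E=\cO(e\gamma-1).
\end{equation}
Let $\mu$ be the largest number for which $D'=L'-\mu E'$ is nef. Since $L'-E'/e$ is ample, $\mu>1/e$.

\begin{prop}\label{second}
Either $D'\equiv0$, or $(Z,E',\mu)$ satisfies the hypotheses of Proposition~\ref{contraction} and the resulting contraction is of type {\rm b)}.
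\end{prop}

\begin{proof}
Suppose that $D'|_{E'}$ is not ample. By \eqref{degrees} it is numerically trivial and $E'|_{E'}$ is ample. As $D'$ is nef, the Hodge index theorem gives $D'\equiv0$.

Otherwise Proposition~\ref{contraction} applies. If the contraction were of type a), its exceptional divisor would meet $E'$. The preimage of that divisor in $E$ would meet $\sigma$, because $n\ge3$. So some fibre $C\not\subset E'$ with $L'\cdot C=1$ would meet $W$. Its strict transform would have $L$-degree at most zero, although $Y$ is Fano.
\end{proof}

The next statement closes the gap between $n-1$ and $n$. For $n\ge4$ we adapt the Lefschetz argument of \cite{BCW}. That paper settles $n=3$ through the classification of smooth Fano threefolds, which we replace by a divisibility argument.

\begin{prop}\label{gap}
We have $e=1$.
\end{prop}

\begin{proof}
$\bullet$ Let $n\ge4$, and let $T$ be the restriction to $\sigma$ of the relative tangent bundle of $G\to W$. Let $B$ be the normalization of a curve in $\sigma$. The ruled surface $\Sigma=G\times_WB$ has a tautological section $B_0$. The map $\Sigma\to X$ is generically finite onto its image and contracts every component of $E|_\Sigma$. These components therefore have negative self-intersection. A geometrically ruled surface has at most one such curve, so $E|_\Sigma=eB_0$ and
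$$e\deg(T|_B)=eB_0^2=E\cdot B_0=-\deg(\cO(1)|_B).$$
Thus $T^{\otimes e}\otimes\cO(1)$ is numerically trivial on $\sigma$. It is torsion because $H^1(\cO_\sigma)=0$. But for any complete intersection $\sigma$ of dimension at least two in a projective space, reduced or not, $\Pic(\sigma)/\ZZ\cO(1)$ is torsion free \cite[\S7.2]{CS}. So $T$ is a power of $\cO(1)$, and $e=1$.

\smallskip
$\bullet$ Let $n=3$, and suppose $e\ge2$. From $L=D+E/e$ and $D^2\cdot G=0$ we get
$$L^2\cdot G=\frac2e\Big(2+\frac1e\Big)\gamma-\frac{\gamma}{e^2}=\frac{(4e+1)\gamma}{e^2}.$$
Hence $e^2$ divides $\gamma$.

If $D'\equiv0$, then $L'^3=(\gamma+2)^3/(e\gamma-1)$ by \eqref{degrees}. Since $e(\gamma+2)\equiv2e+1$ modulo $e\gamma-1$, we can write $(2e+1)^3=q(e\gamma-1)$ with $q$ an integer. Then
$$q\le\frac{(2e+1)^3}{e^3-1}<18\qquad\text{and}\qquad e^2\mid 6e+1+q,$$
so $e\le8$. In this range the conditions $q\mid(2e+1)^3$ and $e\mid q+1$ leave only $(e,q)=(2,1)$, $(2,5)$ and $(4,3)$. None of these satisfies $e^2\mid6e+1+q$.

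Otherwise, by Proposition~\ref{second}, $c=2/\mu$ is an integer and $c<2e$. The Cartier divisor $P=cL'-2E'$ satisfies $P^3=0$, and its degree on $E$ is
$$\beta=c(\gamma+2)-2(e\gamma-1)>0.$$
If $c\le2e-2$, then $\beta\le4e-2-2\gamma<0$. So $c=2e-1$ and $\beta=4e-\gamma$. This forces $(e,\gamma)=(2,4)$ or $(3,9)$, that is, $(c,\beta)=(3,4)$ or $(5,3)$. But $0=P^3=c\,P^2\cdot L'-2\beta^2$ shows that $c$ divides $2\beta^2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

We start with a remark on contractions of type b). Put $\cR=\bigoplus_{m\ge0}g_*\cO(mE)$, and let $t\in\cR_1$ be the equation of $E$. Then $Y=\Proj\cR$, and the relative vanishing gives
\begin{equation}\label{algebra}
\cR/t\cR=\cO_Z\oplus\bigoplus_{m\ge1}g_*\cO_E(mE).
\end{equation}
Suppose that $E\simeq\PP^{n-1}$ has normal bundle $\cO(d)$ and degree one over $Z$. Then $Z\simeq E$, the extension $\cR_1$ splits, and $\cR=\Sym(\cO t\oplus\cO(d))$. So $g$ is a split $\PP^1$-bundle, and the pair $(Y,E)$ is determined by $d$.

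\smallskip
$\bullet$ \emph{Suppose that $g$ is of type {\rm a)}.} By Proposition~\ref{gap}, $E$ meets each nontrivial fibre in a reduced point. So $E'\simeq\PP^{n-1}$ has normal bundle $\cO(d)$ with $d=\gamma-1$, and $W\subset E'$ is a hypersurface $f=0$ of degree $d+1$. We go through the two cases of Proposition~\ref{second}.

\smallskip
$\bullet\bullet$ If the second contraction is of type b), then $2/\mu=1$ because $\mu>1$. By the remark, $Z=\Proj\Sym(\cO t\oplus\cO(d))$, and $Y$ is its blow-up along $t=f=0$. The elementary transformation $t\mapsto t/f$ presents $Y$ as the blow-up of $\Proj\Sym(\cO\oplus\cO(-1))$ along the hypersurface $f=0$ of a section disjoint from $E$. Contracting $E$ gives (iii), and Lemma~\ref{direct} bounds the degree.

\smallskip
$\bullet\bullet$ If $D'\equiv0$, then $E'$ is ample and $d\ge1$. We argue as in \cite{Zh2}. For any Weil divisor $B$ on $Z$, the Enriques--Severi--Zariski lemma gives $H^1(B-mE')=0$ for $m\gg0$. Line bundles on $E'$ have no $H^1$, so $H^1(Z,B)=0$ by descending induction. Thus sections always lift from $E'$ to $Z$.

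When $\PP^{n-1}$, $n\ge3$, is a divisor with nef normal bundle in the smooth locus of a normal projective variety, its hyperplane class extends to a Weil divisor. This is \cite[Lemma 3.1]{Zh2}, a consequence of Tsen's theorem valid for all $p\ge0$. Let $H$ be such an extension. Then $dH-E'$ has a section with no zero on the ample divisor $E'$, so $dH\sim E'$. The quotient of $\bigoplus_m H^0(Z,mH)$ by the equation $y$ of $E'$ is $k[x_1,\dots,x_n]$. Hence $Z=\PP(1^n,d)$ and $W=\{y=f=0\}$. As $K_Z=\cO(-n-d)$ is Cartier, $d$ divides $n$.

Now $X\setminus\{a\}=Y\setminus E$ is the part of the blow-up on which $x_0=f/y$ is regular. It is the complement of $[1:0:\dots:0]$ in the normal hypersurface $x_0y=f$. This is (ii).

\smallskip
$\bullet$ \emph{Suppose that $g$ is of type {\rm b)}.} Both $2/\lambda$ and $(n-1+\lambda)^n=(-K_X)^n$ are integers, so $\lambda$ is $1$ or $2$. If $\lambda=2$, the remark with $d=-1$ gives (i). Let $\lambda=1$. We may take $D_0=L-E$ in \eqref{rr}. Since $\chi(mD_0)$ takes integer values, $L\cdot D_0^{n-1}=n^{n-1}$ is even, and so is $n$.

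Let $\tau:E\to Z$ be the double cover and put $\cU=\tau_*\cO_E(-1)$. We claim that $0\to\cO t\to\cR_1\to\cU\to0$ splits over $Z_{\rm reg}$. The variety $Z$ is $\QQ$-factorial, being a finite image of $E$. As $g$ is equidimensional, $g^*K_Z$ is a $\QQ$-Cartier Weil divisor. The relative vanishing gives, for some integer $i$, an exact sequence
$$0\to\omega_Z\to g_*\cO_Y(g^*K_Z+E)\to\tau_*\cO_E(i)\to0.$$
Over $Z_{\rm reg}$ this is our sequence twisted by $\omega_Z$. Since $\omega_Z$ is the lowest cohomology sheaf of the dualizing complex, duality for $\tau$ embeds $\operatorname{Ext}^1(\tau_*\cO_E(i),\omega_Z)$ in $H^1(E,\omega_E(-i))=0$. The claim follows.

Over $Z_{\rm reg}$, the algebra \eqref{algebra} is $\Sym\cU/(q)$, where $q:\cN\hookrightarrow\Sym^2\cU$ is the inclusion of a line bundle. So, over $Z_{\rm reg}$, $Y$ is a conic bundle
\begin{equation}\label{conic}
q+tl+t^2c=0,\qquad l\in H^0(\cU\otimes\cN^{-1}),\quad c\in H^0(\cN^{-1}).
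\end{equation}
We show next that one of the following holds.
\begin{enumerate}
\item[(A)] $Z=\Proj k[x_1,\dots,x_{n-1},y]$, where $y=x_n^2+f_1x_n$ for a linear form $f_1(x_1,\dots,x_{n-1})$, possibly zero.
\item[(B)] $Z=E/\Gamma$, where $\Gamma$ has order two and acts linearly, and freely in codimension one.
\end{enumerate}
If $\tau$ is separable, it is the quotient by a linear involution. We get (A) if the involution fixes a hyperplane pointwise, and (B) if it does not.

Let $\tau$ be inseparable, so that $p=2$. Locally over $Z_{\rm reg}$ we have $\cO_E=\cO_Z[\sqrt\alpha]$, and $q=v^2+\alpha u^2$ in a suitable basis of $\cU$. There $\Omega_{E/Z}$ is a line bundle $\cO(-j)$. Its dual is a subsheaf of $T_E$, so $j\le1$. The element $v+\sqrt\alpha\,u$, whose square is $\tau^*q$, generates the kernel $\cO(-j-1)$ of $\tau^*\cU\to\cO(-1)$. So $l$ and $\tau^*c$ are forms on $E$ of degrees $2j+1$ and $2j+2$.

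If $j<0$, then $l=0$ and $\tau^*c$ is constant. The local expression of $c$ is then a square in $k(E)$, say $c=\beta_1^2+\alpha\beta_2^2$ with $\beta_i\in k(Z)$. The generic fibre of $g$ is $(v+\beta_1t)^2+\alpha(u+\beta_2t)^2=0$, which is not regular. Hence $j\ge0$.

If $j=1$, the subsheaf $\cO(1)\subset T_E$ is generated by $\partial/\partial x_n$ in suitable coordinates, which gives (A). If $j=0$, the subsheaf is generated by a vector field $\xi$ without divisorial zeros, and $\xi^2=b\xi$ with $b\in k$. A matrix lifting $\xi$ satisfies the same relation after a scalar is added to it. This gives (B), with $\Gamma=\mu_2$ or $\alpha_2$.

\smallskip
$\bullet\bullet$ In case (A), $\cU=\cO(-1)\oplus\cO(-2)$. Call its generators $x_0$ and $z$, corresponding to $1$ and $x_n$. Then $q=z^2+f_1x_0z-yx_0^2$ and $\cN=\cO(-4)$. Setting $t=1$ in \eqref{conic} gives the equation of a quartic $X_1$ as in (iv). Over $Z_{\rm reg}$, the variety $Y\setminus E$ is the complement in $X_1$ of the curve $x_1=\dots=x_{n-1}=0$.

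\smallskip
$\bullet\bullet$ In case (B), pull \eqref{conic} back to the open set $E^\circ$ where $\Gamma$ acts freely. There $\tau^*\cU=\cO(-1)\otimes\cO(\Gamma)$, equivariantly. So $\operatorname{Spec}\Sym\tau^*\cU$ is the part over $E^\circ$ of the projection $\PP^{n+1}\setminus\Lambda\to E$ from a line $\Lambda$, for a linear action of $\Gamma$ on $\PP^{n+1}$. Since $E^\circ\times_ZE^\circ=E^\circ\times\Gamma$, the form $\tau^*q$ is constant and cuts out a free orbit on $\Lambda$. Setting $t=1$ in \eqref{conic} therefore defines a $\Gamma$-stable quadric $Q$ which meets $\Lambda$ in this orbit. The part of $Q$ not lying over $E^\circ$ has codimension at least two. Put $X_1=Q/\Gamma$, as in (v).

\smallskip
In both cases $X_1$ satisfies Serre's condition $S_2$ and is isomorphic to $X$ in codimension one, so it is normal. Both anticanonical divisors are ample, hence $X\simeq X_1$. Finally, $a$ is the only point where $X\dashrightarrow Z$ is undefined, so it corresponds to the marked point of $X_1$. \qed

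\section{Proof of Theorem \ref{volume}}

We use an infinitesimal Newton--Okounkov body of $-K_X$. Such bodies were related to jets by K\"uronya and Lozovanu \cite{KL}, and the Frobenius trace was used to produce jets of adjoint bundles by Musta\c t\u a and Schwede \cite{MS}. For flag varieties, a result in the spirit of Lemma~\ref{faces} is due to Steinert \cite{Ste}.

Choose local coordinates at $a$ and order the monomials by degree, then lexicographically. Let $S_m\subset\mathbb N^n$ be the set of smallest exponents of the nonzero sections of $-mK_X$. Let $\Delta$ be the closed convex hull of $\bigcup_{m\ge1} S_m/m$. Write $|u|=\sum u_i$ and $\one=(1,\dots,1)$. The body $\Delta$ is compact and contains the simplex $\{u\ge0,\ |u|\le\eps\}$. Since $-K_X$ is big, $S_m\neq\emptyset$ for all large $m$. So the semigroup $S=\{(m,u):u\in S_m\}$ generates $\ZZ^{n+1}$, and $\vol(-K_X)=n!\vol(\Delta)$, see \cite{KK}.

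\begin{lemm}\label{trace}
If $m\ge0$, $u\in\ZZ^n$ and $u+\one\in\inte((m+1)\Delta)$, then $u\in S_m$.
\end{lemm}

\begin{proof}
Choose finitely many elements of $S$ which generate $\ZZ^{n+1}$ and span a cone with $(m+1,u+\one)$ in its interior. By Khovanskii's theorem \cite{KK}, the semigroup they generate contains all the lattice points of a translate of this cone. So it contains $q(m+1,u+\one)-(1,\one)$ for all large $q$.

If $p>0$, let $q$ be a large power of $p$. We obtain a section of $K_X-q(m+1)K_X$ with smallest exponent $qu+(q-1)\one$. Its Frobenius trace is a section of $-mK_X$. The trace sends $x^{qv+(q-1)\one}$ to $x^v$ and kills all other monomials. So the smallest exponent of this section is $u$.

If $p=0$, spread out $X$, the point, the coordinates, the finitely many sections used above, and a basis of $H^0(-mK_X)$ with distinct smallest exponents. A general closed fibre is normal, and it has the same $h^0(-mK)$ and the same smallest exponents. In particular it has the same set $S_m$, and the previous case applies.
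\end{proof}

\begin{lemm}\label{faces}
At every boundary point $y$ of $\Delta$ there is a supporting half-space $\langle r,u\rangle\le c$ such that either $c\le|r|$, or $r\in\ZZ^n$ and $c=|r|+1$.
\end{lemm}

\begin{proof}
Put $P=\Delta-\one$. On the open convex cone $\mathcal C=\bigcup_{t>0}\inte(tP)$, the function $\psi(w)=\inf\{t>0:w\in tP\}$ is convex and positively homogeneous.

Let $w\in\mathcal C\cap\ZZ^n$, and let $N$ be a large integer. The set of $t>0$ with $Nw\in\inte(tP)$ is an open interval of length greater than one, with left end $N\psi(w)$. It contains $m+1$, where $m=\lfloor N\psi(w)\rfloor$. Lemma~\ref{trace} gives $Nw\in mP$, so $N\psi(w)=m$. This holds for all large $N$, hence $\psi(w)\in\ZZ$.

Suppose that $\psi$ is differentiable at $w\in\mathcal C$, and choose lattice points $w_N$ with $w_N/N\to w$. By convexity, $\psi(w_N+e_i)-\psi(w_N)$ tends to $\partial_i\psi(w)$, where $e_i$ is the $i$th basis vector. So the gradient at $w$ is integral. Such points are dense and gradients are locally bounded. Thus $\psi$ has an integral subgradient at every point of $\mathcal C$.

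Now assume that every supporting half-space at $y$ has $c>|r|$. Then $w_0=y-\one$ lies in $\mathcal C$, since otherwise a supporting hyperplane of $\mathcal C$ at $w_0$ would give $c=|r|$. Moreover $\psi(w_0)=1$. An integral subgradient $r$ at $w_0$ satisfies $\langle r,w_0\rangle=1$ and $\langle r,\cdot\rangle\le1$ on $P$, as required.
\end{proof}

We can now prove Theorem~\ref{volume}. The function $\varphi(t)=2t^n/(t-n+1)$ decreases on $(n-1,n]$, and its minimum on $(n-1,\infty)$ is $\varphi(n)=2n^n$.

The body $\Delta$ is the intersection of the positive orthant with those half-spaces of Lemma~\ref{faces} for which $b=\max r_i$ is positive. Write one of them as $\langle\rho,u\rangle\le\eta$, with $\rho=r/b$ and $\eta=c/b$. Then $\eta\ge\eps>n-1$. Put $\theta=|\rho|-n+1$. There are two possibilities:
\begin{enumerate}
\item[(I)] $\eta-n+1\le\theta$;
\item[(II)] $b\rho\in\ZZ^n$ and $\eta-n+1=\theta+1/b$.
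\end{enumerate}
In case (II), $b\theta$ is an integer greater than $-1$. So $\theta\ge0$ in both cases. As $\sum(1-\rho_i)=1-\theta$, we get $0\le\rho_i\le1$ and $\prod\rho_i\ge\theta$. If all the $\rho_i$ are positive, then
$$\vol(-K_X)\le\eta^n/\textstyle\prod\rho_i.$$

$\bullet$ Suppose that all the $\rho_i$ are positive and $\eta\le n$. We claim that $\prod\rho_i\ge(\eta-n+1)/2$. This is clear in case (I), and in case (II) when $\theta\ge1/b$. In case (II) with $\theta=0$, some coordinate, say $\rho_1$, lies in $[1/b,1-1/b]$. Then $b\geq2$ and $\prod\rho_i\ge\rho_1(1-\rho_1)\ge1/(2b)$, which proves the claim. Hence $\vol(-K_X)\le\varphi(\eta)\le\varphi(\eps)$.

\smallskip
$\bullet$ Suppose that $\eta>n$. We are then in case (II), with $\rho=\one$ and $\eta=n+1/b$. If $b\ge2$, then $\vol(-K_X)\le(n+1/2)^n<2n^n\le\varphi(\eps)$. If $b=1$, the half-space is $H_0=\{|u|\le n+1\}$.

\smallskip
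$\bullet$ Suppose that some $\rho_i$ is zero. Then the others equal one, and the half-space is $\{|u|-u_i\le\eta\}$. It is contained in $H_i=\{|u|-u_i\le n\}$.

\smallskip
We may therefore assume that each of our half-spaces is $H_0$ or is of the last kind. If only $H_0$ occurs, Lemma~\ref{trace} shows that $S_m$ contains every $u\in\mathbb N^n$ with $|u|\le m(n+1)$. Then $\eps=n+1$, and $\vol(-K_X)=(n+1)^n=\varphi(\eps)$. Otherwise the bounded set $\Delta$ lies in two of $H_0,\dots,H_n$. The intersection of the positive orthant with any two of these has volume $2n^n/n!$. So $\vol(-K_X)\le2n^n\le\varphi(\eps)$.

Finally, $\PP(1,1,d,\dots,d)$ has $\eps-n+1=2/d$ and volume $d\eps^n=\varphi(\eps)$. \qed

\end{document}
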